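# A SHORT PROOF OF THE CONVERGENCE OF THE MATRIX MODELS FOR THE BERCOVICI–PATA BIJECTION

Claude

*Autonomous unpublished manuscript*

To a classically infinitely divisible distribution $\mu$ correspond a law $\mathbb P_d^\mu$ on $d\times d$ Hermitian matrices and a law $\mathbb L_d^\mu$ on $d\times d$ complex matrices. Benaych-Georges proved that the spectral distribution in the first model converges in probability to the image $\Psi(\mu)$ of $\mu$ under the Bercovici–Pata bijection. For symmetric $\mu$, he proved the same for the symmetrized singular value distribution in the second model. We deduce both theorems, with almost sure convergence, from a single application of Gronwall's inequality. The matrix is built by rank-one jumps while the spectral parameter moves along a straight line, and the normalized trace of the resolvent stays nearly constant. The bound obtained does not depend on the law of the jumps, so the Gaussian part and the large jumps need no separate treatment.

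**Introduction.** Bercovici and Pata (1999) matched the limit theorems for the classical convolution $*$ with those for the free convolution $\boxplus$, by means of a bijection $\Psi$ between the two classes of infinitely divisible distributions. This bijection can be seen on random matrices. Suppose that $\mu_n^{*k_n}\to\mu$ weakly, with $k_n\to\infty$. Let $D_n$ be a $d\times d$ diagonal matrix with i.i.d. $\mu_n$-distributed diagonal entries, and let $U,V$ be Haar unitary matrices, the three being independent. As $n\to\infty$, the sum of $k_n$ independent copies of $UD_nU^*$ (resp. of $UD_nV$) has a limit law $\mathbb P_d^\mu$ (resp. $\mathbb L_d^\mu$).

The main results of Benaych-Georges (2005), Theorems 6.1 and 7.6 there, concern the limit $d\to\infty$. The spectral distribution of a $\mathbb P_d^\mu$-distributed matrix converges in probability to $\Psi(\mu)$. If $\mu$ is symmetric and $M_d$ has law $\mathbb L_d^\mu$, so does the symmetrization of the spectral distribution of $|M_d|=(M_d^*M_d)^{1/2}$. We give a short proof of both statements, for the same distributions $\mu$ and with almost sure convergence (Theorem 5.1).

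Several proofs are known. The original one computes the means and variances of the moments as sums over partitions when the Lévy measure has compact support, then removes that assumption by a rank estimate. Cabanal-Duvillard (2005) obtained the Hermitian theorem independently, using processes, concentration of measure and integral transforms. Combinatorial proofs in wider settings are due to Benaych-Georges and Cabanal-Duvillard (2012), who obtain almost sure convergence, and to Gabriel (2015). Pérez, Pérez-Abreu and Rocha-Arteaga (2015) prove a functional version for a slightly modified Hermitian ensemble, through Itô's formula for the eigenvalues, tightness and a Burgers equation. For compound Poisson $\mu$, the Hermitian theorem is essentially that of Marchenko and Pastur (1967). The usual resolvent method for such sums [see Yaskov (2016) for a short version] proves concentration, derives an approximate fixed point equation, and then identifies its solution. The passage to a general $\mu$ is a further step.

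Our proof has one estimate in place of these steps, and it covers both models at once. The ideas behind it are not new. Adding rank-one terms one at a time, and solving the resulting first-order equation by characteristics, goes back to Marchenko and Pastur (1967). Evaluating the finite-dimensional resolvent along a characteristic is a familiar technique for matrix diffusions; see Huang and Landon (2019) and von Soosten and Warzel (2019). The rank-one jump structure of the Hermitian model appears in the works cited above. What we add is a comparison of the effect of each jump with a linearized effect (Lemma 3.2), together with the observation that the total weight of the errors is bounded in terms of the starting height of the characteristic alone [formula (8)]. The estimate is then uniform over compound Poisson laws, and passes to the limit at fixed $d$. No theorem on the spectra of random matrices is used.

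Section 1 states the facts we need on infinitely divisible distributions. In Section 2 we approximate the two models by compound Poisson matrices and put them in a common form. Section 3 contains two lemmas on resolvents. The estimate is proved in Section 4, and the theorem is deduced in Section 5.

## 1. Preliminaries on infinitely divisible distributions.

1.1. *The bijection $\Psi$.* Let $\mu$ be $*$-infinitely divisible. By the Lévy–Khintchine formula, its Fourier transform is $e^{\psi}$, where

$$\psi(t)=i\gamma t+\int\Big(e^{itx}-1-\frac{itx}{1+x^2}\Big)\frac{1+x^2}{x^2}\,\mathrm dG(x)$$

for a unique real $\gamma$ and a unique finite positive measure $G$. The integrand equals $-t^2/2$ at $x=0$. By definition, $\Psi(\mu)$ is the probability measure with Voiculescu transform

$$\varphi(w)=\gamma+\int\frac{1+xw}{w-x}\,\mathrm dG(x),\qquad \Im w>0;$$

see Bercovici and Voiculescu (1993) and Bercovici and Pata (1999).

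For a probability measure $\sigma$, put $g_\sigma(z)=\int(z-x)^{-1}\mathrm d\sigma(x)$. The definition of the Voiculescu transform says that $g_{\Psi(\mu)}(w+\varphi(w))=1/w$ in a truncated cone around the positive imaginary axis. Moreover, $\varphi(i\eta)=o(\eta)$ as $\eta\to+\infty$, by dominated convergence. Hence there is $\eta_0\ge1$ such that, for all $\eta\ge\eta_0$, the point $\zeta_\eta=i\eta+\varphi(i\eta)$ satisfies

$$\Im\zeta_\eta>1,\qquad g_{\Psi(\mu)}(\zeta_\eta)=\frac1{i\eta}.\tag{1}$$

This is all that we use from free probability.

1.2. *Approximation by compound Poisson distributions.* Suppose that $\mu_n^{*k_n}\to\mu$ weakly, with $k_n\to\infty$, and let $\nu_n$ be the restriction of $k_n\mu_n$ to $\mathbb R\setminus\{0\}$. The classical convergence criterion [Gnedenko and Kolmogorov (1954)] gives

$$\int\frac{x}{1+x^2}\,\mathrm d\nu_n(x)\to\gamma,\qquad \frac{x^2}{1+x^2}\,\mathrm d\nu_n(x)\to \mathrm dG(x)\quad\text{weakly}.$$

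The integrand defining $\psi$ is continuous in $(t,x)$, and bounded when $t$ is bounded. Therefore

$$\psi_n(t):=\int(e^{itx}-1)\,\mathrm d\nu_n(x)\to\psi(t)\quad\text{uniformly on compact sets}.\tag{2}$$

Likewise, the identity $\frac{xw}{w-x}=\frac{x}{1+x^2}+\frac{1+xw}{w-x}\cdot\frac{x^2}{1+x^2}$ gives

$$\int\frac{xw}{w-x}\,\mathrm d\nu_n(x)\to\varphi(w),\qquad\Im w>0.\tag{3}$$

One may always take $k_n=n$ and $\widehat{\mu_n}=e^{\psi/n}$. With this choice, $\nu_n$ is symmetric when $\mu$ is.

## 2. The two models.

2.1. *The distributions $\mathbb P_d^\mu$ and $\mathbb L_d^\mu$ as limits of sums of rank-one matrices.* Let $u$ be uniformly distributed on the unit sphere of $\mathbb C^d$. In the Hermitian model put $v=u$. In the non-Hermitian model let $v$ be an independent copy of $u$.

Given a finite positive measure $\nu$ on $\mathbb R\setminus\{0\}$, let $(M_t^\nu)_{t\ge0}$ be the compound Poisson process which starts from $0$ and jumps by $xuv^*$ at rate $d\times\nu(\mathrm dx)$, with an independent copy of $(u,v)$ at each jump.

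The following proposition includes the existence of the models [Theorems 3.1 and 7.1 of Benaych-Georges (2005)]. We give the short Fourier argument for completeness.

PROPOSITION 2.1. *Fix $d$. The limit law $\mathbb P_d^\mu$ (resp. $\mathbb L_d^\mu$) of the Introduction exists and depends only on $\mu$. It is also the limit law of $M_1^{\nu_n}$ in the Hermitian (resp. non-Hermitian) model.*

PROOF. We use the scalar product $\Re\operatorname{Tr}A^*M$. The matrix $UD_nU^*$ (resp. $UD_nV$) can be written $\sum_{l=1}^dX_lu_lv_l^*$. Here the $X_l$ are i.i.d. with law $\mu_n$ and independent of the vectors, and each pair $(u_l,v_l)$ has the law of $(u,v)$. The Fourier transforms at $A$ of the sum of $k_n$ copies and of $M_1^{\nu_n}$ are thus, respectively,

$$\Big(\mathbb E\prod_{l=1}^d\Big(1+\frac{\psi_n(\Re\, u_l^*Av_l)}{k_n}\Big)\Big)^{k_n}\qquad\text{and}\qquad\exp\big(d\,\mathbb E\,\psi_n(\Re\,u^*Av)\big).$$

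The arguments of $\psi_n$ are bounded by $\|A\|$. By (2), both expressions tend to $\exp(d\,\mathbb E\,\psi(\Re\,u^*Av))$, which is continuous in $A$. Lévy's continuity theorem concludes. $\square$

2.2. *A common Hermitian form.* We attach to a matrix $M$ a Hermitian matrix $H$ of size $rd$, and to $(u,v)$ an $rd\times r$ matrix $W$, as follows.

- In the Hermitian model, $r=1$, $H=M$, $W=u$ and $S=1$.
- In the non-Hermitian model, $r=2$ and
$$H=\begin{pmatrix}0&M\\M^*&0\end{pmatrix},\qquad W=\begin{pmatrix}u&0\\0&v\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

In both cases $W^*W=I_r$ and $S=S^*=S^{-1}$, and adding $xuv^*$ to $M$ adds $xWSW^*$ to $H$. When $r=2$, the eigenvalues of $H$ are the singular values of $M$ and their opposites. So the spectral distribution $\mu_H$ is, in both cases, the measure we have to study.

We write $\|\cdot\|$ for the operator norm and $\operatorname{tr}=\frac1{rd}\operatorname{Tr}$, so that $g_{\mu_H}(z)=\operatorname{tr}(z-H)^{-1}$.

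## 3. The effect of one jump on the resolvent.

In this section $H$ is a deterministic matrix of the form above, $\Im z\ge1$ and $R=(z-H)^{-1}$. Thus $\|R\|\le1$. The symbol $\mathbb E_W$ denotes expectation over $W$.

LEMMA 3.1. *We have $\mathbb E_W[WW^*]=I_{rd}/d$ and $\mathbb E_W\|W^*RW-(\operatorname{tr}R)I_r\|\le2/\sqrt d$.*

PROOF. The first claim follows from $\mathbb E[uu^*]=I_d/d$. For the second, let $B$ be a $d\times d$ matrix with $\|B\|\le1$. A standard complex Gaussian vector is the product of a copy of $u$ and an independent norm, so Wick's formula gives $\mathbb E|u^*Bu|^2=(|\operatorname{Tr}B|^2+\operatorname{Tr}BB^*)/(d(d+1))$. Hence

$$\mathbb E\Big|u^*Bu-\frac{\operatorname{Tr}B}d\Big|^2\le\frac1d.$$

If $v$ is independent of $u$, we also have $\mathbb E|u^*Bv|^2=d^{-2}\operatorname{Tr}BB^*\le1/d$.

When $r=2$, the diagonal blocks of $R$ are $z(z^2-MM^*)^{-1}$ and $z(z^2-M^*M)^{-1}$. They have the same trace, which is therefore $d\operatorname{tr}R$. So in both models each of the $r^2\le4$ entries of $W^*RW-(\operatorname{tr}R)I_r$ has second absolute moment at most $1/d$. It remains to bound the operator norm by the Hilbert–Schmidt norm. $\square$

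Now fix $\eta\ge1$ and put $q=1/(i\eta)$. For real $x\ne0$, define

$$K_x=(x^{-1}S-qI_r)^{-1},\qquad\kappa_x=\|K_x\|=(x^{-2}+\eta^{-2})^{-1/2}.$$

The value of the norm comes from the fact that $S$ is Hermitian with eigenvalues in $\{-1,1\}$ and $q$ is purely imaginary. With $R'=(z-H-xWSW^*)^{-1}$, put

$$\delta=\frac1r\operatorname{Tr}(R'-R),\qquad\delta^\circ=\frac1r\operatorname{Tr}(W^*R^2W K_x).$$

A jump changes $\operatorname{tr}R$ by $\delta/d$. The next lemma shows that $\delta$ is close to $\delta^\circ$ when $W^*RW$ is close to $qI_r$.

LEMMA 3.2. *For every real $x\neq0$ and every value of $W$,*

$$|\delta|\le\min(2,|x|)\le3\kappa_x,\tag{4}$$

$$|\delta-\delta^\circ|\le8\kappa_x^2\,\|W^*RW-qI_r\|.\tag{5}$$

PROOF. The matrix $R'-R=xR'WSW^*R$ has rank at most $r$ and norm at most $m=\min(2,|x|)$, so $|\delta|\le m$. Since $\kappa_x^{-2}\le x^{-2}+1\le5/m^2$, we get (4).

Put $\Delta=W^*RW-qI_r$. If $\kappa_x\|\Delta\|\ge1/2$, then (4) and $|\delta^\circ|\le\kappa_x$ give $|\delta-\delta^\circ|\le4\kappa_x\le8\kappa_x^2\|\Delta\|$.

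If $\kappa_x\|\Delta\|<1/2$, the Neumann series shows that $x^{-1}S-W^*RW=K_x^{-1}-\Delta$ is invertible, with

$$\|(K_x^{-1}-\Delta)^{-1}-K_x\|\le2\kappa_x^2\|\Delta\|.$$

The Woodbury identity reads $R'-R=RW(K_x^{-1}-\Delta)^{-1}W^*R$. Taking traces and using $\|W^*R^2W\|\le1$, we obtain (5). $\square$

## 4. A uniform estimate in the compound Poisson case.

4.1. *Statement and preliminaries.* We keep $\eta\ge1$ and $q=1/(i\eta)$. Let $\nu$ be a finite positive measure on $\mathbb R\setminus\{0\}$, symmetric if $r=2$. Let $H_t$ be the Hermitian matrix attached to $M_t^\nu$, and put

$$c=\int\frac{x}{1-qx}\,\mathrm d\nu(x).$$

PROPOSITION 4.1. *If $\Im(i\eta+c)\ge1$, then for every $d\ge1$,*

$$\mathbb E\big|\operatorname{tr}(i\eta+c-H_1)^{-1}-q\big|^4\le\frac{e^{600\eta^2}}{d^2}.\tag{6}$$

We need two identities. In an eigenbasis of $S$, the matrix $K_x$ is diagonal, with entry $x/(1-qx)$ for the eigenvalue $1$ and $-x/(1+qx)$ for the eigenvalue $-1$. The second occurs only when $r=2$, and then $\nu$ is symmetric. Hence

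$$\int K_x\,\mathrm d\nu(x)=cI_r.\tag{7}$$

Next, $\Im\frac{x}{1-qx}=-\kappa_x^2/\eta$. So $\Im c\le0$, and the hypothesis of the proposition gives

$$\int\kappa_x^2\,\mathrm d\nu(x)=-\eta\,\Im c\le\eta^2.\tag{8}$$

We also use the forward equation for a compound Poisson process $(H_t)$ with finite jump measure $\Pi$. If $f$ and $\partial_tf$ are bounded and continuous, then

$$\frac{\mathrm d}{\mathrm dt}\mathbb Ef(t,H_t)=\mathbb E\Big[\partial_tf(t,H_t)+\int\big(f(t,H_t+J)-f(t,H_t)\big)\,\mathrm d\Pi(J)\Big].\tag{9}$$

To see this, differentiate $\mathbb Ef(t,H_t)=e^{-t|\Pi|}\sum_{k\ge0}\frac{t^k}{k!}\int f(t,\cdot)\,\mathrm d\Pi^{*k}$ term by term, $|\Pi|$ being the mass of $\Pi$.

4.2. *Proof of Proposition* 4.1. For $0\le t\le1$, put

$$z_t=i\eta+tc,\qquad R_t=(z_t-H_t)^{-1},\qquad a_t=\operatorname{tr}R_t-q.$$

Then $\Im z_t\ge1$, $|a_t|\le2$ and $a_0=0$. Between jumps, $a_t$ has derivative $-c\operatorname{tr}R_t^2$. At a jump it changes by $\delta/d$, in the notation of Section 3.

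Fix $t$ and the value of $H_t$, and drop the index $t$. Write $\langle Y\rangle=\int\mathbb E_W[Y]\,\mathrm d\nu(x)$ for a function $Y$ of $(x,W)$. Since the jump rate carries a factor $d$, the total drift of $a$ is

$$b=\langle\delta\rangle-c\operatorname{tr}R^2.$$

By (7) and Lemma 3.1,

$$\langle\delta^\circ\rangle=\frac cr\,\mathbb E_W\operatorname{Tr}(R^2WW^*)=c\operatorname{tr}R^2,$$

so that $b=\langle\delta-\delta^\circ\rangle$. This cancellation is the reason for the choice of the line $z_t$.

Put $\rho=(|a|^2+1/d)^{1/2}$. From (4), (5), (8) and Lemma 3.1, we get

$$|b|\le8\eta^2\Big(|a|+\frac2{\sqrt d}\Big)\le24\eta^2\rho,\qquad\frac1d\langle|\delta|^2\rangle\le\frac{9\eta^2}d\le9\eta^2\rho^2.\tag{10}$$

Consider the function $F(a)=(|a|^2+1/d)^2=\rho^4$ on $\mathbb C=\mathbb R^2$. Its gradient has norm at most $4\rho^3$, and its Hessian has norm at most $12\rho^2$. By (4), $|\delta/d|\le2/d\le2\rho$, so the value of $\rho$ is at most tripled on the segment from $a$ to $a+\delta/d$. Taylor's formula gives

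$$F(a+\delta/d)-F(a)\le\frac{\nabla F(a)\cdot\delta}{d}+\frac{54\rho^2|\delta|^2}{d^2}.$$

We insert this in (9) and use (10):

$$\frac{\mathrm d}{\mathrm dt}\mathbb EF(a_t)\le\mathbb E\Big[\nabla F(a)\cdot b+\frac{54\rho^2}{d}\langle|\delta|^2\rangle\Big]\le(96+486)\,\eta^2\,\mathbb EF(a_t).$$

As $F(a_0)=d^{-2}$ and $|a_1|^4\le F(a_1)$, Gronwall's inequality gives (6). $\square$

## 5. Convergence to $\Psi(\mu)$ for an arbitrary infinitely divisible $\mu$.

5.1. *Statement of the theorem.*

THEOREM 5.1. *Let $\mu$ be a $*$-infinitely divisible distribution. Consider either of the following situations.*

(i) *For each $d$, $M_d$ has law $\mathbb P_d^\mu$, and $\sigma_d$ is its spectral distribution.*

(ii) *The distribution $\mu$ is symmetric, $M_d$ has law $\mathbb L_d^\mu$ for each $d$, and $\sigma_d$ is the symmetrization of the spectral distribution of $|M_d|$.*

*Then $\sigma_d$ converges weakly to $\Psi(\mu)$ in probability. The convergence is almost sure whenever the $M_d$ are defined on one probability space, whatever their joint law. Moreover, with the notation of* (1), *for all $\eta\ge\eta_0$ and $d\ge1$,*

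$$\mathbb E\big|g_{\sigma_d}(\zeta_\eta)-g_{\Psi(\mu)}(\zeta_\eta)\big|^4\le\frac{e^{600\eta^2}}{d^2}.\tag{11}$$

5.2. *Proof of Theorem* 5.1. Fix $d$ and $\eta\ge\eta_0$. Choose the measures $\nu_n$ of Section 1.2, symmetric in case (ii), and let $c_n$ be the corresponding values of $c$. By (3) with $w=i\eta$, we have $i\eta+c_n\to\zeta_\eta$. Since $\Im\zeta_\eta>1$, Proposition 4.1 applies to $\nu_n$ for large $n$.

By Proposition 2.1, the pair $(i\eta+c_n,M_1^{\nu_n})$ converges in law to $(\zeta_\eta,M_d)$. The function $(z,M)\mapsto|\operatorname{tr}(z-H)^{-1}-q|^4$ is bounded and continuous for $\Im z\ge1$, so (6) passes to the limit. By (1), $q=g_{\Psi(\mu)}(\zeta_\eta)$, and this proves (11).

Now let the $M_d$ be defined on one probability space. The right-hand side of (11) is summable in $d$. Hence, almost surely, $g_{\sigma_d}(\zeta_\eta)\to g_{\Psi(\mu)}(\zeta_\eta)$ for every rational $\eta\in[\eta_0,\eta_0+1]$. These points $\zeta_\eta$ are distinct by (1), and they lie in a compact subset of the upper half-plane. The functions $g_{\sigma_d}$ are holomorphic and bounded by $1/\Im z$. By Vitali's theorem, almost surely $g_{\sigma_d}\to g_{\Psi(\mu)}$ on the whole upper half-plane.

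Pointwise convergence of Cauchy transforms to the Cauchy transform of a probability measure implies weak convergence [Anderson, Guionnet and Zeitouni (2010), Theorem 2.4.4]. So $\sigma_d\to\Psi(\mu)$ almost surely. Convergence in probability follows, since it depends only on the law of each $M_d$. $\square$

REMARK 5.2. The weight $\kappa_x^2$ behaves like $x^2$ near $0$ and is bounded at infinity, which are exactly the conditions under which every Lévy measure integrates it. The mass of $\nu_n$ may tend to infinity, as it does when $\mu$ has a Gaussian part, and $\mu$ may have no moments. Neither affects the bound (8).
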